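\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{\bf A short proof of the structure theorem for large non-trivial $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao, Lv and Wang classifying large maximal non-trivial $t$-intersecting families of $k$-sets, with the original bounds on the size of the family and of the ground set. It uses one branching step and union bounds.

\medskip
\noindent{\em AMS classification:} 05D05

\noindent{\em Key words:} Erd\H{o}s-Ko-Rado Theorem; Hilton-Milner Theorem; $t$-intersecting family; $t$-cover
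\end{abstract}

\section{Introduction}
For integers $1\leq t\leq k\leq n$, let $\binom{[n]}{k}$ stand for the collection of $k$-subsets of $[n]=\{1,\ldots,n\}$. We call $\F\subseteq\binom{[n]}{k}$ \emph{$t$-intersecting} when any two of its members share at least $t$ points. Such a family is \emph{non-trivial} if no $t$-set lies in all of its members, and \emph{maximal} if it lies in no larger $t$-intersecting subfamily of $\binom{[n]}{k}$.

By the Erd\H{o}s-Ko-Rado Theorem \cite{EKR}, the largest $t$-intersecting families are trivial once $n$ is large. The largest non-trivial ones were found by Hilton and Milner \cite{HM} for $t=1$, by Frankl \cite{Frankl} for $t\geq2$ and large $n$, and by Ahlswede and Khachatrian \cite{AK} in general. For $t=1$, Han and Kohayakawa \cite{HK} and Kostochka and Mubayi \cite{KM} identified the maximal families that come next in size. Cao, Lv and Wang \cite{CLW} did so for every $t$, in terms of two constructions. In both, $1\leq t\leq k-2$.

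\medskip
\noindent\textbf{Family I.}\quad Take $X\subseteq M\subseteq C\subseteq[n]$ with $|X|=t$, $|M|=k$ and $|C|\in\{k+1,\ldots,2k-t,n\}$. Put $\HH_1(X,M,C)=\mathcal{A}\cup\mathcal{B}\cup\mathcal{C}$, where
\begin{align*}
\mathcal{A}&=\left\{F\in\tbinom{[n]}{k}\mid X\subseteq F,\ F\cap(M\setminus X)\neq\emptyset\right\},\\
\mathcal{B}&=\left\{F\in\tbinom{[n]}{k}\mid F\cap M=X,\ C\setminus M\subseteq F\right\},\\
\mathcal{C}&=\left\{(M\setminus\{x\})\cup\{w\}\mid x\in X,\ w\in C\setminus M\right\}.
\end{align*}

\noindent\textbf{Family II.}\quad For $Z\in\binom{[n]}{t+2}$, put $\HH_2(Z)=\{F\in\binom{[n]}{k}\mid |F\cap Z|\geq t+1\}$.

\medskip
Both families are $t$-intersecting. In Family II, two members share at least $t$ points of $Z$. In Family I, the members of $\mathcal{A}\cup\mathcal{B}$ contain $X$, and two members of $\mathcal{C}$ share at least $k-2\geq t$ points of $M$. Finally, $(M\setminus\{x\})\cup\{w\}$ shares $X\setminus\{x\}$ and a point of $M\setminus X$ with each member of $\mathcal{A}$, and it shares $X\setminus\{x\}$ and $w$ with each member of $\mathcal{B}$.

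The purpose of this paper is to give a simple proof of the following result.

\begin{thm}[Cao, Lv and Wang \cite{CLW}]\label{main}
Suppose that $1\leq t\leq k-2$ and
$$n\geq t+\max\left\{\binom{t+2}{2},\frac{k-t+2}{2}\right\}(k-t+1)^2.$$
Then every maximal non-trivial $t$-intersecting family $\F\subseteq\binom{[n]}{k}$ satisfying
$$|\F|\geq(k-t)\binom{n-t-1}{k-t-1}-\binom{k-t}{2}\binom{n-t-2}{k-t-2}$$
has one of two forms:
\begin{itemize}
\item[{\rm(i)}] $\F=\HH_1(X,M,C)$, with $X$, $M$ and $C$ as in Family I;
\item[{\rm(ii)}] $\F=\HH_2(Z)$, with $Z$ as in Family II, and $\frac k2-1\leq t\leq k-2$.
\end{itemize}
\end{thm}

A \emph{$t$-cover} of $\F$ is a set meeting every member of $\F$ in at least $t$ points. The proof in \cite{CLW}, which builds on \cite{Frankl}, classifies the possible families of $t$-covers of size $t+1$ and treats each possibility separately. It rests on ten lemmas and a final numerical case analysis.

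Later work concerns other ranges of the parameters. Combining $t$-covers with the peeling procedure of Kupavskii and Zakharov \cite{KZ}, Wen and Lv \cite{WL2} classify the families of size at least $\binom{n-t}{k-t}-\binom{n-k}{k-t}$ when $k\geq t+4\geq6$ and $n\geq t+6\max\{(t+2)^2,k(k-t)\}$. A 2025 paper of Frankl, known to us only through the account in \cite{WL2}, treats the problem for $n\geq t+\max\{4t(k-t+1)^2,2(t+1)^2\}$. These results allow smaller $n$ for many $k$ and $t$, but neither range contains that of Theorem~\ref{main}.

We keep the $t$-covers, but never classify them. A single decomposition of $\F$ produces a $t$-set $X$ lying in $r\geq2$ $t$-covers of size $t+1$, and the rest of the proof takes place at this $X$. If $r\geq k-t$, any $k-t$ of these covers yield Family I, in all its forms at once. If $r<k-t$, then apart from Family II all error terms are bounded linearly in the deficit $k-t-r$, so one inequality excludes every such $r$. The sizes of the two families are never computed, and small values of $k-t$ need no separate treatment.

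The ingredients have the following sources. Lemma~\ref{structure} condenses arguments from \cite[Section 2]{CLW}, and the count in Lemma~\ref{deficit} simplifies that of \cite[Lemma 3.3(ii)]{CLW}. Branching goes back to Erd\H{o}s and Lov\'asz \cite{EL} and Frankl \cite{Frankl}. The fact that each step costs a factor of only $k-t+1$, and hence the bound $g(m)$ in Lemma~\ref{two}, is also known; see \cite{WL1} and \cite[Section 3]{WL2}. We prove everything that we use.

Section 2 shows how $t$-covers force Families I and II, and records the inequalities we need. Section 3 bounds the size of the remaining families, and Section 4 deduces Theorem~\ref{main}.

\section{$t$-intersecting families with $t$-covers of size $t+1$}
We fix the following setting.

\begin{ass}\label{hyp}
The integers $n,k,t$ are as in Theorem~\ref{main}, and $\F\subseteq\binom{[n]}{k}$ is a maximal non-trivial $t$-intersecting family. Put
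$$d=k-t,\qquad a=\binom{n-t-1}{d-1},\qquad b=\binom{n-t-2}{d-2},\qquad f=da-\binom d2b.$$
\end{ass}

Thus $f$ is the lower bound on $|\F|$ in Theorem~\ref{main}. For $S\subseteq[n]$, write $\F_S=\{F\in\F\mid S\subseteq F\}$. Clearly $|\F_S|\leq a$ if $|S|=t+1$, and $|\F_S|\leq b$ if $|S|\geq t+2$. For a $t$-set $X$, write
$$P(X)=\{p\in[n]\setminus X\mid X\cup\{p\}\text{ is a $t$-cover of }\F\}.$$

\begin{lemma}\label{structure}
Under Assumption~\ref{hyp}, let $X$ be a $t$-set with $P=P(X)\neq\emptyset$, and put $Y_x=(X\setminus\{x\})\cup P$ for $x\in X$.
\begin{itemize}
\item[{\rm(i)}] Each member of $\F\setminus\F_X$ contains some $Y_x$.
\item[{\rm(ii)}] If $|P|\geq d$, then $\F=\HH_1(X,M,C)$ for some $M$ and $C$ as in Family I.
\item[{\rm(iii)}] If $|P|=2$ and some $Y_x$ is a $t$-cover of $\F$, then $\F=\HH_2(X\cup P)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F\in\F\setminus\F_X$. For every $p\in P$, the inequality $|F\cap(X\cup\{p\})|\geq t$ forces $|F\cap X|=t-1$ and $p\in F$.

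(ii) Let $M$ consist of $X$ and any $d$ points of $P$. By (i), each member of $\F\setminus\F_X$ has the form $(M\setminus\{x\})\cup\{w\}$ with $x\in X$ and $w\notin M$. Let $W$ be the set of points $w$ that occur; it is non-empty because $\F$ is non-trivial. A member $F\in\F$ with $F\cap M=X$ has only $t-1$ points in each $M\setminus\{x\}$, so it must contain $W$.

If $|W|\leq d$, take $C=M\cup W$. If $|W|>d$, there is no such $F$, and we take $C=[n]$. Either way $\F_X\subseteq\mathcal{A}\cup\mathcal{B}$ and $\F\setminus\F_X\subseteq\mathcal{C}$, so $\F=\HH_1(X,M,C)$ by maximality.

(iii) A member of $\F_X$ has at least $t$ points in the $t$-cover $Y_x$, so it meets $P$. Together with (i), this shows that every member of $\F$ has at least $t+1$ points in $X\cup P$. Maximality gives $\F=\HH_2(X\cup P)$.
\end{proof}

The next lemma supplies the comparisons with $f$.

\begin{lemma}\label{numbers}
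Under Assumption~\ref{hyp},
\begin{align}
a&>\left(\binom d2+2d+4t+2\right)b,\label{eq-a}\\
f&>\max\left\{\binom{t+2}{2}(d+1)^2b,\ \ a+(t+1)(d+1)^2b\right\}.\label{eq-f}
\end{align}
\end{lemma}

\begin{proof}
Let $\lambda=\max\{\binom{t+2}{2},\frac{d+2}{2}\}$, so that $n-t\geq\lambda(d+1)^2=\lambda(d-1)(d+3)+4\lambda$. Then
$$\frac ab=\frac{n-t-1}{d-1}>\lambda(d+1)+2\lambda\geq\binom{d+2}{2}+(t+1)(t+2).$$
This gives (\ref{eq-a}), as $\binom{d+2}{2}=\binom d2+2d+1$ and $(t+1)(t+2)\geq4t+2$.

Since $(d-1)a=(n-t-1)b$, we have
$$f=a+(n-t)b-\left(1+\binom d2\right)b.$$
The subtracted term is smaller than $a$ by (\ref{eq-a}), and it is also smaller than $(d+1)^2b$. Hence (\ref{eq-f}) follows from $n-t\geq\binom{t+2}{2}(d+1)^2\geq(t+2)(d+1)^2$.
\end{proof}

\section{Upper bounds for families with few $t$-covers}
Both bounds in this section come from the following branching step.

\begin{lemma}\label{branch}
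Under Assumption~\ref{hyp}, suppose that $S\subseteq[n]$ is not a $t$-cover of $\F$. Then $\F_S=\bigcup_{p\in D}\F_{S\cup\{p\}}$ for some $(d+1)$-set $D$ disjoint from $S$. In particular, $|\F_S|\leq(d+1)b$ if $|S|=t+1$.
\end{lemma}

\begin{proof}
Choose $G\in\F$ with $|G\cap S|\leq t-1$, and let $D$ be any $(d+1)$-subset of $G\setminus S$. As $|G\setminus D|=t-1$, every member of $\F$ meets $D$.
\end{proof}

\begin{lemma}\label{two}
Under Assumption~\ref{hyp}, if $|P(X)|\leq1$ for every $t$-set $X$, then $|\F|<f$.
\end{lemma}

\begin{proof}
Let $T$ be a smallest $t$-cover of $\F$, and put $m=|T|$. Then $t+1\leq m\leq k$, since $\F$ is non-trivial and its members are $t$-covers. Start from $\F=\bigcup_{X\in\binom Tt}\F_X$. No set of size less than $m$ is a $t$-cover, so $m-t$ rounds of Lemma~\ref{branch} give
$$\F=\bigcup_{S\in\mathcal{S}}\F_S,\qquad|\mathcal{S}|\leq\binom mt(d+1)^{m-t},$$
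where each $S\in\mathcal{S}$ is an $m$-set with $|S\cap T|\geq t$.

Suppose that $m=t+1$. No $S\in\mathcal{S}\setminus\{T\}$ is a $t$-cover, since otherwise $|P(S\cap T)|\geq2$. By Lemma~\ref{branch} and (\ref{eq-f}), we get $|\F|\leq a+(t+1)(d+1)^2b<f$.

Suppose that $m\geq t+2$. We have $|\F|\leq g(m)$, where $g(j)=\binom jt(d+1)^{j-t}\binom{n-j}{k-j}$. For $t\leq j<k$,
$$\frac{g(j+1)}{g(j)}=\frac{j+1}{j+1-t}\cdot(d+1)\cdot\frac{k-j}{n-j}\leq\frac{(t+1)(d+1)d}{n-t}<1.$$
Hence $|\F|\leq g(t+2)=\binom{t+2}{2}(d+1)^2b<f$ by (\ref{eq-f}).
\end{proof}

\begin{lemma}\label{deficit}
Under Assumption~\ref{hyp}, suppose that $2\leq|P(X)|<d$ for some $t$-set $X$, and that $\F$ is not of the form $\HH_2(Z)$. Then $|\F|<f$.
\end{lemma}

\begin{proof}
Put $r=|P(X)|$ and $u=d-r\geq1$. As $\F$ is non-trivial, $X$ is not a $t$-cover, so Lemma~\ref{branch} writes $\F_X$ as a union of $d+1$ families $\F_{X\cup\{p\}}$. Each has size at most $a$. At least $u+1$ of them have $p\notin P(X)$, and these have size at most $(d+1)b$ by the same lemma. Thus
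$$|\F_X|\leq ra+(u+1)(d+1)b\leq ra+2u(d+1)b.$$

By Lemma~\ref{structure}(i), the $t$ families $\F_{Y_x}$ cover $\F\setminus\F_X$. Each has size at most $4ub$. Indeed, if $r\geq3$, then $|Y_x|\geq t+2$ and $|\F_{Y_x}|\leq b$. If $r=2$, then the $(t+1)$-set $Y_x$ is not a $t$-cover by Lemma~\ref{structure}(iii), so $|\F_{Y_x}|\leq(d+1)b=(u+3)b$.

Adding up and using (\ref{eq-a}), we obtain
\[
|\F|\leq ra+u(2d+4t+2)b<ra+u\left(a-\binom d2b\right)\leq da-\binom d2b=f.\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{main}}
Let $\F$ be as in the theorem, so that Assumption~\ref{hyp} holds and $|\F|\geq f$. By Lemma~\ref{two}, some $t$-set $X$ has $|P(X)|\geq2$. If $|P(X)|\geq d$, then Lemma~\ref{structure}(ii) gives conclusion (i).

Otherwise $\F=\HH_2(Z)$ for some $(t+2)$-set $Z$, by Lemma~\ref{deficit}. Every member then contains one of the $t+2$ subsets of $Z$ of size $t+1$. With (\ref{eq-a}), this gives
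$$(t+2)a\geq|\F|\geq f>(d-1)a.$$
Therefore $d\leq t+2$, that is, $t\geq\frac k2-1$, and conclusion (ii) holds.\qed

\end{document}
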